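\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cH{{\cal H}}
\def\te{\tilde\epsilon}

\begin{document}

\title{On Dualities Of Primordial Spectra With A Time-Dependent Equation Of State}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We classify the dualities of the primordial perturbation spectra when
$w\equiv p/\rho$ varies with time. For a normal or phantom scalar
field we find all pairs of expanding or contracting phases that share
both the scalar and the tensor spectrum. Stable inflation with a
normal field has such a dual only if $w$ is constant, while for each
final value $w>1$ there is exactly one pair of stable contracting
phases with identical spectra.

\end{abstract}

\maketitle

Perturbation spectra are almost our only record of the earliest
universe, so it matters how many different histories can leave the
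same record. Wands \cite{W} showed that the mode equation of the
comoving curvature perturbation $\zeta$ is unchanged along a family of
backgrounds, which includes both de Sitter inflation and dust-like
contraction. Boyle, Steinhardt and Turok \cite{BST} found that for
constant $\epsilon\equiv\frac32(1+w)$ the spectrum of the Bardeen
potential $\Phi$ is invariant under $\epsilon\to1/\epsilon$. Piao
\cite{P} extended both dualities to the phantom range $w<-1$, and
concluded that the tensor spectrum singles out the background whenever
that background is stable. The case of varying $w$ and sound speed was
left open.

Parts of this case have been treated. The map $\epsilon\to1/\epsilon$
extends to general potentials as an exchange of the scale factor and
the Hubble parameter \cite{L,GKM}, and it relates the spectra when
$\epsilon$ varies slowly \cite{KST}. Backgrounds with a prescribed
scalar mode equation were constructed in Refs.~\cite{S,KM,GR}, and
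those of Ref.~\cite{GR} are told apart by their tensor spectra. These
constructions give sufficient conditions for a duality. Starobinsky
\cite{S} noted, but did not pursue, the question of whether other mode
equations give an exactly flat spectrum. Inverse scattering has been
used to reconstruct the mode equations \cite{HHJ,MZK,MH}, and for
asymptotically static universes the reconstruction is unique if phases
are also measured \cite{SF}. None of these works decides when two
solutions of the Einstein--scalar equations have the same scalar and
tensor spectra.

In this paper we answer that question without any slow-roll
approximation. We first use inverse spectral theory to find all
dualities of a single spectrum. We then make the duality of
Ref.~\cite{BST} exact for arbitrary potentials. Finally we impose the
scalar and tensor conditions together. This gives our main result, the
complete list in Table~\ref{tab}.

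Let $x=-\eta\in(0,\infty)$ be the conformal time remaining until the
end of the evolution. A prime denotes $d/dx$ and $\cH=a'/a$, so that
$\cH>0$ means contraction. With $8\pi G=1$, a flat universe with a
normal ($\epsilon>0$) or phantom ($\epsilon<0$) field $\varphi$ obeys
\be
\cH'=(1-\epsilon)\cH^2,\qquad \varphi'^2=2|\epsilon|\cH^2 .
\label{fr}
\ee
Any smooth $a(x)$ with $\cH^2-\cH'\neq0$ is a solution for the
potential $V=(3-\epsilon)\cH^2/a^2$, which is single valued because
$\varphi$ is monotonic.

All the perturbations are described by \cite{MFB}
\be
f''+\Big(k^2-\frac{y''}{y}\Big)f=0,\qquad f\simeq e^{ikx}\ \ (x\to\infty),
\label{mode}
\ee
with a positive ``pump field'' $y$. Put $z=a\sqrt{2|\epsilon|}$. For
$y=z$ we have $\zeta_k=f/(\sqrt{2k}\,y)$. For $y=a$ the same formula
gives the tensor modes, up to a constant. For $y=1/z$ we have
$u_k\equiv a\Phi_k/\varphi'\propto k^{-3/2}f$. If the sound speed $c_s$
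is not unity, the statement for $\zeta$ holds with $x$ replaced by
$\xi=\int_0^xc_s\,dx$ and $z^2=2a^2|\epsilon|/c_s$ \cite{GM,KP}.

We assume throughout that $y$ is smooth and that $y''/y$ is integrable
at infinity, so that the vacuum solution (\ref{mode}) exists. We call
$y$ {\it frozen} if
\be
\int_0^1y^2T_y\,dx<\infty,\qquad T_y(x)\equiv\int_0^x\frac{dx}{y^2}.
\label{frozen}
\ee
This says that the first gradient correction to $f/y={\rm const}$ is
finite. We call $y$ {\it growing} if it is not frozen but $1/y$ is, in
which case $T_y=\infty$. For example, $x^q$ is frozen for $q<1/2$ and
growing otherwise. Only pumps of these two kinds are considered. Two
pumps are {\it dual} if their spectra at $x\to0$ are proportional for
all $k>0$.

Two elementary facts will be needed. First, let $h=y'/y$ and
$J=\int_1^xh^2$. Since $h'+h^2=y''/y$, the sum $h+J$ has a finite limit.
If $J$ were unbounded, then eventually $J'\geq J^2/4$, and $J$ would
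diverge at finite $x$. Hence $h$ is square integrable at infinity and
tends to zero. The potential of $1/y$, which is $2h^2-y''/y$, is
therefore integrable as well. Its vacuum solution is $(f'-hf)/ik$, as
in the duality of Ref.~\cite{BGV}.

Second, if $y$ is frozen, then $\hat y=yT_y$ has the same potential.
It is growing, because $\int_x^1\hat y^{-2}=1/T_y(x)-1/T_y(1)$. Also
\be
\int_1^\infty\hat y^{-2}dx<\infty,\qquad \int_1^\infty\hat y^2dx=\infty ,
\label{hat}
\ee
where the second relation follows from the first by the Schwarz
inequality.

For a growing pump put $M=\int_0^xy^2$ and $\lambda=k^2$. Iteration of
\be
g(x)=1-\lambda\int_0^x\frac{dx_1}{y^2(x_1)}\int_0^{x_1}y^2g\,dx_2
\ee
gives a solution $\psi=yg$ of the mode equation. It is entire in
$\lambda$, and
\be
|g-1|\leq\exp\Big(|\lambda|\int_0^xMy^{-2}dx\Big)-1 .
\label{gb}
\ee
The Jost function $F(k)=f\psi'-f'\psi$ is nonzero for real $k\neq0$,
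since $\psi$ is real and $f,\bar f$ are independent. From
$(f/\psi)'=-F/\psi^2$ we obtain
\be
f\simeq F(k)\,y\int_x^1y^{-2}dx\qquad(x\to0).
\label{late}
\ee
For a frozen pump we define $F$ through $\hat y$, and Eq.~(\ref{late})
becomes $f/y\to F$. Thus the $\zeta$ and tensor spectra are
proportional to $k^2|F|^2$, as in Ref.~\cite{HHJ}, and the $\Phi$
spectrum is proportional to $|F|^2$.

If $y$ is growing, then $1/y$ is frozen, and the growing pump
associated with $1/y$ is
\be
\chi=M/y .
\ee
Applying the last paragraph to $1/y$ gives $y^2(f/y)'/ik\to F_\chi$.
Comparison with Eq.~(\ref{late}) shows that
\be
F=-ikF_\chi .
\label{Fchi}
\ee

We next show that $|F_\chi|$ determines $\chi$. This step is a
uniqueness theorem of Gel'fand--Levitan type \cite{CS}, and versions for
singular end points are known \cite{K,E}. Since our hypotheses are
stated directly on the pump, we include a proof, which borrows the
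method of Ref.~\cite{B}.

Consider two growing pumps $y,\tilde y$ whose inverse squares are
integrable at infinity, as that of $\chi$ is by Eq.~(\ref{hat}).
Suppose that $|F|=|\tilde F|$ for real $k\neq0$. We take ${\rm
Im}\,k\geq0$, so that $\lambda$ covers the plane cut along the positive
axis. At fixed $x$, $f$ is analytic in $k$ and continuous up to real
$k\neq0$. At large $k$ it obeys $f=e^{ikx}[1+O(1/k)]$ and $f'/f=ik+O(1)$
\cite{CS}. Put $G=\psi f/F$. The mode equation gives
\be
-{\rm Im}\,\frac1G={\rm Im}\,\lambda\left[
\frac{\int_0^x|\psi|^2}{|\psi(x)|^2}+\frac{\int_x^\infty|f|^2}{|f(x)|^2}\right].
\ee
So $G$ and $-1/G$ map the upper half $\lambda$ plane into itself, and
they obey the standard bound for such functions,
\be
|G|^{\pm1}\leq C\,(1+|\lambda|^2)/|{\rm Im}\,\lambda| .
\label{herg}
\ee
For $\lambda<0$, $g$ increases with $x$. Then $\psi\geq y$ cannot decay
exponentially, so $F\neq0$, and
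\be
G=\psi^2\!\int_x^\infty\!\psi^{-2}\leq y^2\!\int_x^\infty\!y^{-2},\qquad
\frac1G\geq\frac{y'}y-\frac{f'}f .
\label{neg}
\ee
Hence $F$ has no zeros, $G$ is bounded as $\lambda\to0^-$, and $G\to0$
as $\lambda\to-\infty$.

Use Eq.~(\ref{gb}) at small $x$ and continue the solution to a given
$x$, which costs a factor $e^{O(|k|)}$. This shows that $\ln|\psi|\leq
o(|\lambda|)$. The mean of $\ln|\psi|$ over a circle about $\lambda=0$ is
at least $\ln y$, so the mean of its absolute value is also
$o(|\lambda|)$. By $F=\psi f/G$ and Eq.~(\ref{herg}), the mean of
$\big|\ln|F|\big|$ over the half circle $k=re^{i\vartheta}$ is $o(r^2)$.
Now $\ln|\tilde F/F|$ is harmonic and vanishes for real $k\neq0$. It is
therefore a series $\sum_{n\geq1}(a_nr^n+b_nr^{-n})\sin n\vartheta$, and
the bound forces $a_n=0$ for $n\geq2$. With $d=a_1$,
\be
\ln|\tilde F/F|=d\,{\rm Im}\,k+O(1/r)\qquad(r\to\infty).
\label{shift}
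\ee

For $x>\max(0,d)$ define
\be
D(\lambda)=\tilde\psi(x-d)\frac{f(x)}{F}-\psi(x)\frac{\tilde f(x-d)}{\tilde F}.
\ee
For real $k$ we have $\psi={\rm Im}(\bar Ff)/k$, so ${\rm
Im}(f/F)=k\psi/|F|^2$. Thus $D$ is real on the cut, and by reflection it
is analytic for all $\lambda\neq0$. At small and at large $\lambda$,
\be
|D|\leq C\big(|G(x)|+|\tilde G(x-d)|\big).
\ee
At small $\lambda$ this follows from $f/F=G/\psi$. At large $\lambda$ it
follows from $\psi=GF/f$ and Eq.~(\ref{shift}). Average the subharmonic
function $|D|^{1/2}$ over the disc of radius $|\lambda|/2$ about
$\lambda$. Equation (\ref{herg}) then gives $|D|\leq
C(|\lambda|+1/|\lambda|)$, so $D=c_{-1}/\lambda+c_0+c_1\lambda$. The two
limits of $G$ on the negative axis force $D=0$.

Dividing $D=0$ by $\psi\tilde\psi$ and differentiating in $x$ gives
$\psi^2(x)=\tilde\psi^2(x-d)$. At $\lambda=0$ this is $y(x)=\tilde
y(x-d)$. Since $y^{-2}$ and $\tilde y^{-2}$ fail to be locally
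integrable only at the origin, $d=0$ and $\tilde y=y$.

By Eq.~(\ref{Fchi}), any two growing pumps therefore have the same
$|F|$ if and only if they have the same $\chi$. Since
$\chi^{-2}=-(1/M)'$, this means $1/\tilde M=1/M+\gamma$, that is,
$\tilde y=y/(1+\gamma M)$. Every $\gamma\geq-1/M(\infty)$ gives a growing
pump, because $1/\tilde y$ has the same potential as $1/y$. Only the
smallest of these values gives $\tilde M(\infty)=\infty$. By
Eq.~(\ref{hat}), a frozen pump has that member as its $\hat y$, and so
it is a positive solution of the same equation. We have proved:

{\it Result 1. Every pump is dual to exactly one growing pump $y_0$
with $\int_0^\infty y_0^2=\infty$, up to a constant factor. Up to such
factors, the pumps dual to $y_0$ are exactly}
\begin{align}
y&=y_0\Big(\beta+\int_x^\infty y_0^{-2}dx\Big),&&\beta\geq0,\label{famW}\\
y&=y_0\Big(1+\gamma\int_0^xy_0^2\,dx\Big)^{-1},&&\gamma\geq0.\label{famB}
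\end{align}
{\it The first family is frozen, and is present only if its integral
converges. The second family is growing.}

The family (\ref{famW}) is that of Wands. The family (\ref{famB}) is
known in spectral theory as double commutation \cite{AM,KSTe}. It
changes the mode equation but not the spectrum. For constant $w$ we
have $z\propto x^q$ with $q=1/(\epsilon-1)$. Result 1 applied to $z$ and
to $1/z$ then returns the two dualities of Ref.~\cite{P},
\be
\epsilon\to\epsilon^*\equiv\frac{2\epsilon-3}{\epsilon-2},\qquad
\epsilon\to\frac1\epsilon .
\label{const}
\ee

Taking $y_0=x^2$ answers the question of Ref.~\cite{S}. The $\zeta$
spectrum is exactly flat if and only if
\be
z\propto\frac1x+\beta x^2\qquad\hbox{or}\qquad z\propto\frac{x^2}{1+\gamma x^5}.
\label{flat}
\ee
The first form is that of Refs.~\cite{W,S}. The second has
$z''/z\neq2/x^2$ for $\gamma>0$, and it occurs in ordinary inflation. To
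see this, put $b=1/a$, so that $b'$ is the Hubble rate and
$b''=\frac12z^2bb'^2$. Start from $b(0)=0$ and $b'(0)=H_e>0$. Convexity
gives $b\leq xb'$, and hence $(b'^{-2})'\geq-xz^2$. If
$H_e^2\int_0^\infty xz^2dx$ is small, the solution exists for all $x$
and $\epsilon=z^2b^2/2$ is uniformly small. It ends in ultra-slow roll,
$\epsilon\propto x^6$.

Result 1 also settles the case in which both backgrounds expand, for
any sound speed. Two frozen pumps with equal spectra, amplitudes
included, are related by $\tilde y-y=\beta yT_y$ for some real $\beta$.
An expanding $a$ is frozen, since $a^2T_a\leq x$, and it is bounded as
$x\to\infty$. But $aT_a$ cannot be bounded there, for then $T_a'\geq
cT_a^2$ with $c>0$. So $\beta=0$: {\it the tensor spectrum alone
determines an expanding scale factor.}

Suppose in addition that $\epsilon>0$, and that $z(\xi)$ is a frozen
pump on $0<\xi<\infty$. The identity
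\be
(a^2/\cH)'=a^2(1+\epsilon)
\label{id}
\ee
with $\cH<0$ shows that
\be
\int_\xi^\infty z^2d\xi=2\int_x^\infty a^2\epsilon\,dx
\label{cs}
\ee
is finite. By Eq.~(\ref{hat}) this again forces $\beta=0$, so the
$\zeta$ spectrum fixes $z(\xi)$. Equation (\ref{cs}) then fixes
$\xi(x)$. {\it Among such backgrounds the two spectra determine both
$a(\eta)$ and $c_s(\eta)$.}

From now on $c_s=1$. By a {\it phase} we mean a background with
$\cH\neq0$ and $\epsilon\neq0$ for all $x$, with $a''/a$ and $z''/z$
integrable at infinity, and with
\be
|\cH|\to\infty,\qquad\epsilon\to\epsilon_e\neq1,3\qquad(x\to0).
\ee
Here $\epsilon_e$ is finite, and $\epsilon(x)$ is otherwise arbitrary.
If $\epsilon_e=0$ we also require $z$ to be frozen. The excluded values
are boundaries between the regions of Ref.~\cite{P}.

Equation (\ref{fr}) gives
\be
\frac1\cH=\int_0^x(\epsilon-1)\,dx ,
\label{intH}
\ee
so $x\cH\to1/(\epsilon_e-1)$. For $\epsilon_e<1$ (expansion) and
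$\epsilon_e>3$ (contraction), both $a$ and $z$ are frozen, and we call
the phase {\it stable}. For $1<\epsilon_e<3$ the phase contracts, both
pumps are growing, and we call it {\it unstable}. This agrees with the
attractor criterion at constant $w$ \cite{GKST,P}. In any contracting
phase $a$ increases with $x$, and
\be
\int_0^x\epsilon\,dx>x .
\label{contr}
\ee
Hence neither $a$ nor $z$ is then square integrable at infinity.

The duality of $\Phi$ has a simple exact form. By Eq.~(\ref{fr}),
$b=1/a$ obeys the linear equation
\be
b''=\pm\tfrac12\varphi'^2\,b ,
\label{lin}
\ee
where the sign is that of $\epsilon$. The pump of $u_k$ is, up to a
sign, $\theta=b'/\varphi'$. Differentiating twice gives
\be
\frac{\theta''}\theta=\pm\tfrac12\varphi'^2+\varphi'\Big(\frac1{\varphi'}\Big)'' .
\label{theta}
\ee
This depends only on $\varphi(x)$, and it is regular where $\cH=0$. So
every positive solution of Eq.~(\ref{lin}) gives a background with the
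same $u_k$. At constant $w$ the two power-law solutions are $a=x^q$ and
$a=x^{-1-q}$, which is $\epsilon\to1/\epsilon$.

For an unstable phase take the solution
\be
\tilde a=a\Big(1+\gamma\int_0^xa^2dx\Big)^{-1},\qquad\gamma>0 .
\label{dual}
\ee
It belongs to the family (\ref{famB}), so it also has the same tensor
spectrum. Equation (\ref{id}) gives $\tilde\theta=\theta(1-\gamma Z)$
with $Z=\frac12\int_0^xz^2$. Since $\zeta=2\theta^2(u/\theta)'$
\cite{MFB},
\be
\tilde\zeta=(1-\gamma Z)\,\zeta+\gamma\,u/\theta .
\ee
As $x\to0$, $u/\theta$ has a finite limit while $\zeta$ diverges, so
$\tilde\zeta/\zeta\to1$. Also $\tilde a/a\to1$. Finally, $Z$ increases
from zero to infinity, so $\tilde\cH$ changes sign exactly once.
Therefore:

{\it Result 2. Backgrounds with the same $\varphi(\eta)$ and the same
sign of the kinetic term have the same $\Phi$ spectrum. Every unstable
phase has a one-parameter family (\ref{dual}) of duals, which first
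expand and then contract, and which reproduce its $\zeta$, $\Phi$ and
tensor spectra exactly, amplitudes included.}

For dust-like contraction, after rescaling $\gamma$, the dual is
$\tilde a=x^2/(1+\gamma x^5)$ with $\varphi=\sqrt{12}\ln x$ and
\be
V=6e^{-\sqrt3\varphi}-48\gamma e^{-\varphi/\sqrt{12}}+21\gamma^2e^{2\varphi/\sqrt3}.
\ee
This universe begins as power-law inflation with $\epsilon=2/3$, yet
its $\zeta$ and tensor spectra are exactly flat on all scales.

We now turn to the main problem, which is to find all pairs of phases
$a,\tilde a$, not proportional to each other, with dual $\zeta$ and
tensor spectra. By Eq.~(\ref{contr}) no phase has a pump (\ref{famB})
with $\gamma>0$. By Result 1 the two phases are therefore dual if and
only if
\be
\tilde a''/\tilde a=a''/a,\qquad\tilde z''/\tilde z=z''/z .
\label{both}
\ee
At most one of them is unstable. After rescaling and possibly
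exchanging them, we can take $a$ stable and write
\be
\tilde a=\tau a,\qquad\tau=\tau_0+\alpha T_a,\qquad\alpha>0 ,
\ee
with $\tau_0=0$ if $\tilde a$ is unstable and $\tau_0=1$ if it is
stable.

Let a dot denote $d/ds$, where $s=\ln\tau$ increases toward the past.
Put
\be
\sigma=\frac{\cH}{\tilde\cH},\quad E=2+\frac1\sigma,\quad m=(\epsilon-2)\sigma .
\ee
From $(1/a^2\cH)'=(\epsilon-3)/a^2$ and $a^2|\cH|\to\infty$ at $x=0$,
\be
E-3=\frac{\alpha}{a^2\cH\tau}=\frac\alpha\tau\int_0^x\frac{\epsilon-3}{a^2}\,dx .
\label{E}
\ee
So as $x\to0$, $E\to\epsilon_e$ if $\tau_0=0$, and $E\to3$ if
$\tau_0=1$. In the second case $\sigma\to1$. Since two expanding phases
cannot be dual, both then contract. Thus in either case $\tilde\cH>0$
and $\te>0$.

Since $a''/a=(2-\epsilon)\cH^2$, the first of Eqs.~(\ref{both}) gives
\be
\te=2+(\epsilon-2)\sigma^2=2+\sigma m .
\label{te}
\ee
Put $R=\sqrt{\te/|\epsilon|}$, so that $\tilde z/z=\tau R$. The second of
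Eqs.~(\ref{both}) says that the Wronskian $z^2(\tau R)'$ is a constant,
which we write as $2\alpha\kappa$. That is,
\be
\frac{\dot R}R=\frac{\kappa}{\sqrt{|\epsilon|\te}}-1=\frac{\kappa R}{\te}-1 .
\label{R}
\ee
Differentiating Eqs.~(\ref{E}) and (\ref{te}), we obtain the planar
system
\begin{align}
\dot E&=\epsilon-E,\qquad\hbox{or}\qquad\dot\sigma=\sigma(1-m),\label{sys1}\\
(1-\sigma^2)\frac{\dot\epsilon}\epsilon&=B\equiv2+\sigma m(2-m)-\kappa R .\label{sys2}
\end{align}
With $N=\ln a$ we also have $ds=(E-3)\,dN$.

On the diagonal $\epsilon=E$, where $m=1$,
\be
B=R\,[K(E)-\kappa],\qquad K^2(E)=\Big|\frac{E(2E-3)}{E-2}\Big| .
\label{K}
\ee
The function $K$ increases with $|E|$ in each of the ranges $E<0$,
$0<E<1$ and $E>3$, and $K(1)=1$, $K(3)=3$. In these ranges and at fixed
$E$, the product $|\epsilon|\te$ equals $K^2$ on the diagonal. It
increases with $|\epsilon|$ provided that $\epsilon>0$ or $\te>1$. For
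$\epsilon>0$ we shall also use
\be
R^2=\sigma^2+2(1-\sigma^2)/\epsilon>\sigma^2 .
\label{Rs}
\ee

Consider first $\tau_0=0$, so that the phase ends at $s=-\infty$. Here
$\tilde z\propto zT_z$, so $\kappa>0$. If $\epsilon_e=0$, then
$\te\to3/2$ and $R\to\infty$ as $s\to-\infty$. This is impossible,
because Eq.~(\ref{R}) makes $\dot R$ positive at large $R$.

If $\epsilon_e\neq0$, the limit $(E,\epsilon)=(\epsilon_e,\epsilon_e)$
must be a fixed point, so $\kappa=K(\epsilon_e)$. The fixed point itself
is the constant-$w$ pair $(\epsilon_e,\epsilon_e^*)$. By Eq.~(\ref{K})
its Jacobian has determinant $-\epsilon R\,(dK/dE)/(1-\sigma^2)<0$, so
it is a saddle. Exactly two other orbits leave it. Their direction is
$\delta\epsilon=(1+\mu)\delta E$, where $\mu>0$ is the unstable
eigenvalue. They therefore start in the regions
\begin{align}
\hbox{inner:}\quad&|\epsilon|<|E|<|\epsilon_e|,\\
\hbox{outer:}\quad&|\epsilon|>|E|>|\epsilon_e| .
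\end{align}
They stay in these regions while $|\sigma|<1$. Indeed $|E|$ is monotonic
in each region, and on the diagonal the derivative of $|\epsilon|-|E|$
has the sign of $|E|-|\epsilon_e|$.

The condition $|\sigma|<1$ holds if $a$ contracts, since then
$0<\cH<\tilde\cH$. For expanding $a$ it could fail only on the outer
orbit with $0<\epsilon_e<1$, by reaching $E=1$. At that point
$\sigma=-1$, $R=1$ and $B=1-\kappa+(1-m)^2$. This is positive because
$\kappa<1$, which contradicts Eq.~(\ref{sys2}).

No inner orbit describes a pair of phases. Beyond any fixed $s_1$ it
has $\sqrt{|\epsilon|\te}<K(E(s_1))<\kappa$, and $\te$ is bounded.
Equation (\ref{R}) gives $\dot R\geq cR^2$ with $c>0$, so $s$ is bounded
above. Then $\int^\infty a^{-2}dx$ converges, so $N\to\infty$ and the
phase is contracting, with $\kappa>3$. Since $s$ is bounded and $E$ is
monotonic, $E\to3$ and $\sigma\to1$. By Eq.~(\ref{Rs}),
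\be
\frac{d\ln\epsilon}{dN}=\frac{B}{\sigma(1+\sigma)}
\leq\frac{2+\sigma-\kappa\sigma}{\sigma(1+\sigma)}\to\frac{3-\kappa}2<0 .
\ee
Hence $\epsilon\to0$ as $x\to\infty$, contrary to Eq.~(\ref{contr}).

The outer orbit with $0<\epsilon_e<1$ is excluded too. Here $a$ expands,
so $s\to\infty$ in the past. Beyond any $s_1$ we have
$\sqrt{\epsilon\te}>K(E(s_1))>\kappa$, so $R\to0$. But Eq.~(\ref{Rs})
gives $R>|\sigma|>1/2$. For $\tau_0=0$ the only nonconstant candidates
left are the outer orbits with $\epsilon_e<0$ and with $\epsilon_e>3$.

Consider next $\tau_0=1$, for which $\epsilon_e>3$. In the time $N$ the
system is
\be
\frac{dE}{dN}=(E-3)(\epsilon-E),\qquad
\frac{d\epsilon}{dN}=\frac{\epsilon B}{\sigma(1+\sigma)} .
\ee
It is smooth at $E=3$, where $B=3-(\epsilon-3)^2-\kappa$. The limit
$(3,\epsilon_e)$ at $N\to-\infty$ must be a fixed point, so
\be
\kappa=3-(\epsilon_e-3)^2<3 .
\label{kap}
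\ee
The Jacobian is triangular, with eigenvalues $\epsilon_e-3$ and
$-\epsilon_e(\epsilon_e-3)$. So exactly one orbit leaves this point into
$E>3$. It starts with $\epsilon>E$, and it keeps this property because
$K(E)>3>\kappa$.

It remains to show that the three candidates are true pairs of phases.
On each of them $m>1$, $|\sigma|$ decreases, and
\be
\frac{\dot m}m=\frac{\epsilon}{\epsilon-2}\,\frac{B}{1-\sigma^2}+1-m .
\label{m}
\ee
We follow them from some point $s_1$ on the orbit toward the past.

For $\epsilon>3$ we have $R<1$, so $B\leq3+|\kappa|$. Equation (\ref{m})
bounds $m$, and Eq.~(\ref{sys1}) then shows that the orbit exists for
all $s>s_1$. Since $\sqrt{\epsilon\te}>K(E(s_1))>\kappa$, $R$ decays
exponentially. So does $\sigma<R$.

For $\epsilon<0$, Eqs.~(\ref{R}) and (\ref{sys2}) give
\be
(1-\sigma^2)\frac{\dot{\te}}{\te}=2\sigma^2+|\sigma|m(m-2)+\frac{\kappa\sigma^2}{R},
\ee
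so $\te=2-|\sigma|m$ increases whenever $m\geq2$. Put
$\delta=2/(2-\epsilon_e)<1$. The quantity $|\sigma|m$ starts at
$\delta/2$. It could reach $\delta$ only with $m>2$, where it is
decreasing. Hence $|\sigma|m<\delta$ and $1<\te<2$. Since $\dot R\geq-R$,
$|\epsilon|=\te/R^2$ stays finite, and the orbit exists for all $s$. As
before $\sqrt{|\epsilon|\te}>K(E(s_1))>\kappa$, so $R$ decays
exponentially. So does $\sigma$, because $\sigma^2|\epsilon|<1<\te$
gives $|\sigma|<R$. Finally $B\leq2+\delta m$, so Eq.~(\ref{m}) bounds
$m$.

In all three cases, then, $|\epsilon|\to\infty$, $\te\to2$, and $N$ has
a finite limit in the past. Given such an orbit, define
\be
\dot N=\frac1{E-3},\qquad \dot x=\frac{a^2e^s}\alpha,\qquad\tilde a=e^sa .
\label{rec}
\ee
Then $\cH=\alpha/[(E-3)a^2e^s]$, and Eq.~(\ref{sys1}) shows that
$(1/\cH)'=\epsilon-1$. So $a$ has the prescribed $\epsilon$, and
Eqs.~(\ref{both}) hold by construction.

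Near the end of the orbit, $a^2e^s$ behaves as
$\exp[s(\epsilon_e-1)/(\epsilon_e-3)]$ for $\tau_0=0$. For $\tau_0=1$ we
have $E-3\propto e^{(\epsilon_e-3)N}$, and we choose $s\to0$. In both
cases the end is reached at a finite conformal time, which we take as
$x=0$, and there $|\cH|,\tilde\cH\to\infty$. In the past $x$ grows like
$e^s$. The first two $s$-derivatives of $\ln a$ and $\ln z$ are bounded
there, because $m$, $\sigma$ and $R$ are. So $a''/a$ and $z''/z$ are
$O(x^{-2})$, and both backgrounds are phases. The integration constants
in Eq.~(\ref{rec}) only rescale $a$, $\tilde a$ and $x$. This completes
the proof of our main result:

{\it Result 3. Two phases with nonproportional scale factors have
proportional $\zeta$ spectra and proportional tensor spectra if and
only if they form one of the pairs in Table~\ref{tab}. For each listed
value of $\epsilon_e$, each row contains exactly one pair, up to
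constant rescalings of the scale factors and of conformal time.}

\begin{table*}
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
Pair & Final value for the stable phase $a$ & $\epsilon$, from past to end &
$\te$, from past to end & Contracting dual $\tilde a$ & $\kappa$\\ \hline
A & $\epsilon_e<0$, $\ 0<\epsilon_e<1$, or $\epsilon_e>3$ & constant &
constant, $\epsilon_e^*$ & unstable & $K(\epsilon_e)$\\ \hline
B & $\epsilon_e<0$ (phantom expansion) & $-\infty\to\epsilon_e$ &
$2\to\epsilon_e^*$ & unstable & $K(\epsilon_e)$\\ \hline
C & $\epsilon_e>3$ (contraction) & $+\infty\to\epsilon_e$ &
$2\to\epsilon_e^*$ & unstable & $K(\epsilon_e)$\\ \hline
D & $\epsilon_e>3$ (contraction) & $+\infty\to\epsilon_e$ &
$2\to\epsilon_e$ & stable & $3-(\epsilon_e-3)^2$\\ \hline\hline
\end{tabular}
\caption{All pairs of phases that share both the $\zeta$ and the tensor
spectrum. The value $\epsilon^*$ is defined in Eq.~(\ref{const}). Row A
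is the constant-$w$ duality of Refs.~\cite{W,P}. In rows B, C and D the
phase $a$ emerges from a static past, and its dual begins as
radiation-like contraction.}
\label{tab}
\end{table*}

In row D both $\tilde a/a$ and $\tilde z/z$ tend to one at the end. The
frozen scalar and tensor amplitudes are therefore equal mode by mode,
and so is the tensor-to-scalar ratio. For $\epsilon_e=3+\sqrt3$, that is
$w=1+2/\sqrt3$, Eq.~(\ref{kap}) gives $\kappa=0$. Then $\tilde z=z$ at
all times, and the $\Phi$ spectra agree as well.

The conclusion of Ref.~\cite{P}, that gravitational waves identify a
stable background, thus extends to all expanding backgrounds but fails
for contracting ones once $w$ can vary. When the scalar spectrum is
also known, row D is the only exception. Stability here refers to the
end of the phase. If one demands $w>1$ at all times for both members,
row D is removed, since $\te\to2$ in the past.

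In summary, the dualities of one spectrum are exhausted by the two
families (\ref{famW}) and (\ref{famB}), and the duality of $\Phi$ holds
exactly for any potential when $\varphi(\eta)$ is kept fixed. Among
phases, the joint degeneracy of the scalar and tensor spectra consists
of the constant-$w$ pairs and three further one-parameter families. In
particular, a stable inflationary phase with a normal field is
determined by its two spectra unless it is exactly a power law. These
statements concern linear perturbations, known for all $k$ and
evaluated before reheating or a bounce. Result 3 does not cover the
limits $\epsilon_e=1,3,\pm\infty$ or inflation that ends with growing
$\zeta$. Whether the bispectrum separates the pairs of row D, as it does
the duals of Refs.~\cite{KM,GR}, is left for future work.

\end{document}
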